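\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\He}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-convexity of isoperimetric sets]{Non-convexity of isoperimetric sets in Carnot groups of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isoperimetric problem for the horizontal perimeter in Carnot groups of step two with one-dimensional second layer. In the standard Heisenberg group $\He^n$ the minimizers are Pansu's balls, which are convex. We show that convexity is lost as soon as a Euclidean factor is added: for all $n,k\ge1$, no isoperimetric set of $\He^n\times\R^k$ is convex. No regularity or symmetry is assumed. The proof combines a flatness estimate at the characteristic points of a convex minimizer with a Hopf lemma at those points. By compactness, we obtain the same conclusion in $\He^n$ itself, $n\ge2$, for an open set of left-invariant sub-Riemannian metrics, and for large Riemannian isoperimetric regions of $\He^n\times\R^k$.
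\end{abstract}

\maketitle

\section{Introduction}

Let $B\neq0$ be a real skew-symmetric $m\times m$ matrix, and let $\G_B$ be the space $\R^m\times\R$ with the product
\[
(x,z)*(x',z')=\Big(x+x',\,z+z'+\tfrac12\langle Bx,x'\rangle\Big).
\]
The left-invariant vector fields $X_i=\partial_{x_i}+\frac12(Bx)_i\,\partial_z$, $i=1,\dots,m$, are declared orthonormal. In exponential coordinates, every sub-Riemannian Carnot group of corank one has this form. The \emph{horizontal perimeter} of a measurable set $E\subset\G_B$ is
\[
P_B(E)=\sup\Big\{\int_E\sum_{i=1}^mX_ia_i\,dx\,dz:\ a\in C_c^\infty(\G_B;\R^m),\ |a|\le1\Big\}.
\]
Under the dilations $\delta_\lambda(x,z)=(\lambda x,\lambda^2z)$, the Lebesgue measure $|E|$ and the perimeter are homogeneous of degree $Q=m+2$ and $Q-1$, respectively. A set is \emph{isoperimetric} if it attains
\begin{equation}\label{eq:I}
I(B)=\inf\Big\{\frac{P_B(E)}{|E|^{(Q-1)/Q}}:\ 0<|E|<\infty\Big\}.
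\end{equation}
Leonardi and Rigot \cite{LR} proved that isoperimetric sets exist in every Carnot group, and that they are bounded up to null sets.

When $m=2n$ and $B$ is orthogonal, $\G_B$ is the Heisenberg group $\He^n$ with its standard metric. For $n=1$, Pansu \cite{P} conjectured that the isoperimetric sets are the rotationally symmetric balls that now carry his name. This was first confirmed under additional hypotheses, such as $C^2$ regularity \cite{RR}, axial symmetry \cite{M}, convexity \cite{MR}, or a confinement condition \cite{R}. Chen, Kao and Lien \cite{CKL1,CKL2} have recently proved the conjecture in full, for every $n$. In other non-abelian Carnot groups the shape of the minimizers is not known, although groups of Heisenberg type have been studied under a symmetry assumption \cite{FM}.

The two known families of solutions, Euclidean balls and Pansu's balls, consist of convex sets. Here and below, convexity is understood in the usual sense in $\R^{m+1}$, up to null sets. In step two this is an intrinsic notion, because left translations and dilations are affine maps. One is thus led to ask whether isoperimetric sets are convex in every Carnot group of step two. To our knowledge, this has not been decided so far.

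Our main result gives a negative answer. If $B$ has rank $2n$ and its kernel has dimension $k$, then $\G_B$ is isomorphic to $\He^n\times\R^k$.

\begin{theorem}\label{t:main}
If $B\neq0$ and $\det B=0$, then no isoperimetric set of $\G_B$ is convex.
\end{theorem}

The theorem applies in particular to $\He^1\times\R$. By \cite{CKL1}, four is the least dimension in which such an example can occur.

The proof of Theorem~\ref{t:main} is completed in Section~\ref{s:proof}, and it runs as follows. A convex minimizer, which we may take to be symmetric in the Euclidean factor, has a \emph{characteristic point}, that is, a boundary point where the horizontal hyperplane supports the set. Near this point the boundary is the graph of a convex function $f$, and the curvature equation forces $f$ to vanish to third order. The derivative of $f$ in a Euclidean direction is a solution of the linearized equation which is nonnegative in a half-space. We prove a Hopf lemma showing that such a solution cannot decay so fast, unless it vanishes.

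The strong maximum principle of Cheng, Chiu, Hwang and Yang \cite{CCHY} does not apply in this situation. It requires smooth graphs and a H\"ormander condition, whereas $f$ is merely convex and, for $n=1$, the bracket condition may fail. Our tool is instead a family of vector fields that are orthogonal to the horizontal normal and whose divergence contains no second derivatives of $f$. They generalize the field tangent to the Legendre foliation of a graph in $\He^1$, which is central in \cite{CHMY,MR}.

Convexity can also fail without a Euclidean factor. For $m=2n$, invertible matrices $B$ describe the sub-Riemannian Carnot metrics on the group $\He^n$.

\begin{theorem}\label{t:noniso}
For every $n\ge2$ there exists $\varepsilon_n>0$ with the following property. If $B$ is an invertible skew-symmetric $2n\times2n$ matrix whose least singular value is smaller than $\varepsilon_n\|B\|$, then no isoperimetric set of $\G_B$ is convex.
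\end{theorem}

Our last result concerns the Riemannian metric for which $X_1,\dots,X_m,\partial_z$ are orthonormal. The Riemannian isoperimetric problem in $\mathrm{Nil}_3=\He^1$ was solved by Espinar and Mira \cite{EM}. The next statement covers the four-dimensional geometry $\mathrm{Nil}_3\times\R$.

\begin{theorem}\label{t:riem}
If $B\neq0$ and $\det B=0$, then there exists $v_0>0$ such that no Riemannian isoperimetric region of $\G_B$ with volume larger than $v_0$ is convex in the coordinates $(x,z)$.
\end{theorem}

Our arguments do not identify the minimizers. They also leave open the metrics on $\He^n$ that lie between the standard one and those of Theorem~\ref{t:noniso}, as well as the weaker property of horizontal convexity.

\subsection{Structure of the paper}
In Section~\ref{s:per} we compute the perimeter of convex sets and reduce the problem to symmetric ones. In Section~\ref{s:fv} we derive the curvature equation and a boundary inequality. Section~\ref{s:char} contains the decay estimates at characteristic points, and Section~\ref{s:hopf} the Hopf lemma. We prove Theorem~\ref{t:main} in Section~\ref{s:proof}, and Theorems~\ref{t:noniso} and~\ref{t:riem} in Section~\ref{s:comp}.

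\section{Horizontal perimeter of convex sets}\label{s:per}

If $E$ is bounded and has Lipschitz boundary, with Euclidean unit normal $(\nu_x,\nu_z)$, the divergence theorem gives the standard formula
\begin{equation}\label{eq:repr}
P_B(E)=\int_{\partial E}\big|\nu_x+\tfrac12\nu_zBx\big|\,d\cH^m .
\end{equation}
A convex set of positive and finite volume is bounded, and we always take it to be open. We write it as
\[
E=\{(x,z):\ x\in D,\ f(x)<z<f^+(x)\},
\]
where $D\subset\R^m$ is bounded, open and convex, $f$ is convex and $f^+$ is concave. We set
\[
\ell=f^+-f,\qquad F=\nabla f-\tfrac12Bx,\qquad F^+=\nabla f^+-\tfrac12Bx .
\]
Splitting $\partial E$ into two graphs and a lateral part, we obtain from \eqref{eq:repr}
\begin{equation}\label{eq:graphs}
P_B(E)=\int_D\big(|F|+|F^+|\big)\,dx+\int_{\partial D}\ell\,d\cH^{m-1}.
\end{equation}

By Alexandrov's theorem, $F$ is approximately differentiable almost everywhere, with differential $\nabla^2f-\frac12B\neq0$. Since the differential vanishes almost everywhere on a level set, we have $F\neq0$ almost everywhere. Hence the \emph{horizontal normal}
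\[
N=F/|F|
\]
is defined almost everywhere in $D$.

Until the end of Section~\ref{s:proof} we assume $\det B=0$. We use orthogonal coordinates $x=(\xi,t)\in\R^{2n}\times\R^k$ in which $\ker B=\{\xi=0\}$, so that $n,k\ge1$. A set is called \emph{symmetric} if it is invariant under the action of $O(k)$ on $t$.

\begin{lemma}[Symmetrization]\label{l:sym}
If $\G_B$ has a convex isoperimetric set, then it has one that is convex and symmetric.
\end{lemma}

\begin{proof}
Let $e\in\ker B$ be a unit vector, and write a convex set as
\[
E=\{y+se:\ y\in\Omega,\ a(y)<s<b(y)\},
\]
where $\Omega$ lies in the hyperplane $e^\perp\subset\R^{m+1}$. Choose the orthonormal frame so that one of its elements is $\partial_s$. The other elements act only on $y$, and we denote by $\nabla_H$ the corresponding gradient. By \eqref{eq:repr}, $P_B(E)$ is the sum of
\[
\int_\Omega\Big(\sqrt{1+|\nabla_Ha|^2}+\sqrt{1+|\nabla_Hb|^2}\Big)\,dy
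\]
and of a lateral term depending only on $\Omega$ and $b-a$. The integrand is convex. Therefore Steiner symmetrization, which replaces $a,b$ with $\mp(b-a)/2$, does not increase $P_B$. It preserves volume and convexity, and it strictly decreases $\int_E|t|^2$ unless $a=-b$.

Now consider the convex isoperimetric sets of a given volume contained in a large Euclidean ball centered at the origin. This class is stable under the above symmetrizations. It is compact by Blaschke's selection theorem and the lower semicontinuity of $P_B$. An element that minimizes $\int_E|t|^2$ is invariant under all reflections in the variable $t$, and is thus symmetric.
\end{proof}

\section{First variation and boundary flux}\label{s:fv}

In this section $E$ is a convex isoperimetric set, and
\[
h=\frac{Q-1}{Q}\,\frac{P_B(E)}{|E|}.
\]
The following weak equation holds also across the characteristic set. The computation is the same as in $\He^1$, see \cite{MR} and \cite[Section~4]{FMRS}.

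\begin{proposition}[Curvature equation]\label{p:eq}
For every Lipschitz function $\varphi$ with compact support in $D$ we have
\begin{equation}\label{eq:cmc}
\int_D\langle N,\nabla\varphi\rangle\,dx=-h\int_D\varphi\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Replace $f$ with $f+\varepsilon\varphi$. The volume has derivative $-\int_D\varphi$ at $\varepsilon=0$. Since $F\neq0$ almost everywhere, dominated convergence shows that the perimeter has derivative $\int_D\langle N,\nabla\varphi\rangle$. The quotient in \eqref{eq:I} is minimal at $\varepsilon=0$, and \eqref{eq:cmc} follows.
\end{proof}

We also need an inequality for test functions that do not vanish on $\partial D$. It reflects the fact that $D$ is an extremal domain for \eqref{eq:cmc}, in the sense of Giusti \cite{G}.

\begin{proposition}[Boundary flux]\label{p:bdry}
For every Lipschitz function $\varphi\ge0$ on $\R^m$ we have
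\begin{equation}\label{eq:bdry}
\int_{\partial D}\varphi\,d\cH^{m-1}\le\int_D\big(\langle N,\nabla\varphi\rangle+h\varphi\big)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
We first prove that
\begin{equation}\label{eq:extremal}
\cH^{m-1}(\partial D)\le h|D|.
\end{equation}
For small $\varepsilon>0$, consider the convex sets
\[
D_\varepsilon=\{\ell>\varepsilon\},\qquad E_\varepsilon=\{(x,z):\ x\in D_\varepsilon,\ f<z<f^+-\varepsilon\}.
\]
Since $|F|+|F^+|\ge|\nabla\ell|$, formula \eqref{eq:graphs} and the coarea formula give
\begin{align*}
P_B(E)-P_B(E_\varepsilon)&\ge\int_D|\nabla\min\{\ell,\varepsilon\}|\,dx+\int_{\partial D}\min\{\ell,\varepsilon\}\,d\cH^{m-1}\\
&=\int_0^\varepsilon\cH^{m-1}(\partial D_s)\,ds .
\end{align*}
On the other hand $|E_\varepsilon|\ge|E|-\varepsilon|D|$, so the minimality of $E$ yields
\[
P_B(E_\varepsilon)\ge P_B(E)-\varepsilon h|D|+O(\varepsilon^2).
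\]
The sets $D_s$ increase to $D$ as $s\to0$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we get \eqref{eq:extremal}.

Next, let $\psi$ be Lipschitz and nonnegative on $\overline D$. Test \eqref{eq:cmc} with $\psi\chi_\varepsilon$, where
\[
\chi_\varepsilon=\min\big\{1,(\operatorname{dist}(\cdot,\partial D)/\varepsilon-1)_+\big\}.
\]
Using $|N|=1$ and letting $\varepsilon\to0$, we find
\[
\int_D\big(\langle N,\nabla\psi\rangle+h\psi\big)\,dx\le\int_{\partial D}\psi\,d\cH^{m-1}.
\]
Choosing $\psi=\max_{\overline D}\varphi-\varphi$ and using \eqref{eq:extremal}, we obtain \eqref{eq:bdry}.
\end{proof}

\section{Characteristic points of convex isoperimetric sets}\label{s:char}

Throughout Sections~\ref{s:char} and~\ref{s:hopf}, $E$ is a convex and symmetric isoperimetric set. In particular, $f(\xi,\cdot)$ is a radial and nondecreasing function of $|t|$. The letters $C,c$ denote positive constants that may depend on $E$.

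\subsection{Normalization and cubic flatness}

The existence of characteristic points on convex sets of $\He^1$ is proved in \cite{MR}. We use the following version.

\begin{lemma}\label{l:pole}
After a left translation that preserves the symmetry, we have $0\in\overline E\subset\{z\ge0\}$.
\end{lemma}

\begin{proof}
To each $(x_0,z_0)\in\overline E$ associate the set of minimizers in $\overline E$ of the linear function $z-\frac12\langle Bx_0,x\rangle$. This set-valued map has closed graph and nonempty compact convex values. By Kakutani's theorem it has a fixed point $(\xi_0,t_0,z_0)$. By symmetry and convexity, $(\xi_0,0,z_0)$ belongs to $\overline E$, and it is again a fixed point. The left translation taking this point to the origin changes $z$ into $z-z_0-\frac12\langle Bx_0,x\rangle$, which is nonnegative on $\overline E$.
\end{proof}

With this normalization, $f\ge0$. Fix a unit vector $e\in\R^k$, identified with $(0,e)\in\R^m$, and define
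\begin{equation}\label{eq:T}
T=\max\{|t|:\ (0,t,0)\in\overline E\}\in[0,\infty),\qquad x_*=(0,Te).
\end{equation}
We use the notation
\[
r=|x-x_*|,\qquad\rho=|\xi|,\qquad U_R=\{x\in\R^m:\ r<R\}.
\]

\begin{lemma}[Cubic flatness]\label{l:flat}
We have $x_*\in D$, and near $x_*$
\begin{equation}\label{eq:flat}
0\le f\le Cr^3,\qquad|\nabla f|\le Cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $B$ is skew-symmetric and $Bx_*=0$, we have $\langle Bx,x-x_*\rangle=0$. Since $(x_*,0)\in\overline E$, convexity gives
\[
\langle F,x-x_*\rangle=\langle\nabla f,x-x_*\rangle\ge f\ge0\qquad\text{a.e. in }D .
\]
Choosing $\varphi=(R-r)_+$ in \eqref{eq:bdry}, we get
\begin{equation}\label{eq:flux}
\int_{\partial D}(R-r)_+\,d\cH^{m-1}+\int_{D\cap U_R}\frac{f}{r|F|}\,dx\le CR^{m+1}.
\end{equation}
If $x_*\in\partial D$, the first integral is at least $cR^m$, which is impossible for small $R$. Hence $x_*\in D$ and $f(x_*)=0$.

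For small $R$ let $M(R)=\sup_{U_R}f$. In $U_R$ we have $|\nabla f|\le M(2R)/R$, and therefore $|F|\le M(2R)/R+CR$. As $f$ is nonnegative and convex, $M(R/2)\le CR^{-m}\int_{U_R}f$. Thus \eqref{eq:flux} implies
\[
M(R/2)\le C\big(R\,M(2R)+R^3\big).
\]
Starting from the Lipschitz bound $M(R)\le CR$, we obtain first $M(R)\le CR^2$ and then $M(R)\le CR^3$. The gradient bound follows.
\end{proof}

\subsection{The model operator and an improved estimate}

Set
\[
F_0=-\tfrac12Bx,\qquad w=1/|F_0|,\qquad d=m-1 .
\]
The weight $w$ depends only on $\xi$, is homogeneous of degree $-1$, and is comparable to $1/\rho$. In particular $\int_{U_R}w\,dx\le CR^d$.

A function $\varphi$ is called \emph{cylindrical} if it depends only on $(\rho,t)$. For such a function, Euler's identity $\langle\nabla w,\xi\rangle=-w$ gives
\begin{equation}\label{eq:L}
\langle F_0,\nabla\varphi\rangle=0,\qquad\dv(w\nabla\varphi)=w\,\cL\varphi,\qquad\cL=\partial_\rho^2+\frac{2n-2}{\rho}\,\partial_\rho+\Delta_t .
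\end{equation}
On functions of $r$, the operator $\cL$ acts as the radial Laplacian of $\R^d$.

When $T=0$, the bound $|\nabla_tf|\le Cr^2$ is exactly borderline for our purposes. We improve it as follows.

\begin{lemma}\label{l:improve}
If $T=0$, then for all small $R$ we have
\begin{equation}\label{eq:improve}
\int_{U_R}|t|\,|\nabla_tf|\,w\,dx\le CR^{d+7/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(r)=\exp(-1/(1-r^2))$ for $r<1$ and $\eta(r)=0$ otherwise. Define
\[
\eta_R=R^{-d}\eta(r/R),\qquad J(R)=\int f\,\Delta_t\eta_R\;w\,dx .
\]
As radial functions on $\R^d$, $\eta_1$ and $\eta_{1/2}$ have the same integral. By Newton's theorem there is a smooth function $\psi$ of $r^2$, vanishing for $r\ge1$, with $\cL\psi=\eta_1-\eta_{1/2}$. The function
\[
\varphi=\Delta_t\big(R^{2-d}\psi(r/R)\big)
\]
is smooth, cylindrical and supported in $\overline{U_R}$. It satisfies
\[
\int\varphi\,dx=0,\qquad|\nabla\varphi|\le CR^{-m},\qquad\cL\varphi=\Delta_t(\eta_R-\eta_{R/2}).
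\]
By \eqref{eq:cmc} we have $\int\langle N,\nabla\varphi\rangle\,dx=0$, and by \eqref{eq:L} we have $\langle N,\nabla\varphi\rangle=\langle\nabla f,\nabla\varphi\rangle/|F|$.

We now compare $1/|F|$ with $w$. Distinguishing whether $w|\nabla f|\le1/2$ or not, we see that
\[
|\langle N,\nabla\varphi\rangle|\le|\nabla\varphi|\min\{1,2w|\nabla f|\}.
\]
Since $\big||F|-|F_0|\big|\le|\nabla f|$, it follows from \eqref{eq:flat} that
\[
\big|w\langle\nabla f,\nabla\varphi\rangle-\langle N,\nabla\varphi\rangle\big|\le|\langle N,\nabla\varphi\rangle|\,w|\nabla f|\le CR^{-m}\Big(\frac{R^2}{\rho}\Big)^{3/2}.
\]
The function $\rho^{-3/2}$ is locally integrable because $2n\ge2$. Hence
\[
|J(R)-J(R/2)|=\Big|\int w\langle\nabla f,\nabla\varphi\rangle\,dx\Big|\le CR^{3/2}.
\]
The integration by parts produces no term on $\{\xi=0\}$, because $w\nabla_\xi\varphi$ is bounded.

By \eqref{eq:flat} we also have $|J(R)|\le CR$, so $J(R)\to0$ as $R\to0$. Summing over dyadic scales gives $J(R)\le CR^{3/2}$. Finally, $\langle t,\nabla_tf\rangle=|t||\nabla_tf|$, and therefore
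\[
J(R)=\int|t|\,|\nabla_tf|\,\frac{-\eta_R'(r)}{r}\,w\,dx\ge cR^{-d-2}\int_{U_{R/2}}|t|\,|\nabla_tf|\,w\,dx .
\]
This proves \eqref{eq:improve}.
\end{proof}

\section{A Hopf lemma at characteristic points}\label{s:hopf}

The goal of this section is the following rigidity statement.

\begin{proposition}\label{p:hopf}
There exists $\lambda_0>0$ such that
\begin{equation}\label{eq:cyl}
f(\xi,t)=f(\xi,0)\qquad\text{whenever }0<|\xi|<\lambda_0\text{ and }|t|\le T+|\xi| .
\end{equation}
\end{proposition}

Let $u=\partial_ef$ and $\tau=t-Te$. In order to treat the cases $T>0$ and $T=0$ together, we set
\[
\Pi=\rho,\quad\gamma=1\quad\text{if }T>0,\qquad\qquad\Pi=\rho\,\langle\tau,e\rangle,\quad\gamma=2\quad\text{if }T=0 .
\]
For $0<\kappa<1/2$ we consider the cone with vertex $x_*$
\[
\Gamma_\kappa=\{x\neq x_*:\ \Pi\ge\kappa r^\gamma\}.
\]
In $\Gamma_\kappa$ we have $\rho\ge\kappa r$, so that $w$ is comparable to $1/r$. Near $x_*$, the cone lies in the half-space $\{\langle t,e\rangle>0\}$, where $u\ge0$. Moreover, for small $\sigma>0$,
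\begin{equation}\label{eq:decay}
\int_{\Gamma_\kappa\cap\{\sigma<r<2\sigma\}}u\,w\,dx\le C\sigma^{d+\gamma+1/2}.
\end{equation}
Indeed, this follows from \eqref{eq:flat} if $T>0$. If $T=0$ it follows from \eqref{eq:improve}, since then $|t|\ge\kappa r$ in $\Gamma_\kappa$. From now on, constants may depend on $\kappa$.

\subsection{A differential inequality}

We show that the powers $u^p$, $0<p<1$, are approximate supersolutions of $\cL$. As in Moser's method \cite{Mo}, the strict concavity of the power absorbs the error terms.

\begin{lemma}\label{l:super}
Fix $\kappa\in(0,1/2)$ and $p\in(0,1)$. There exist $R_1,C>0$ with the following property. Let $\varphi\ge0$ be a cylindrical function in $C^1\cap W^{2,1}$, with compact support in $\Gamma_\kappa\cap U_{R_1}$, and such that $|\nabla\varphi|^2/\varphi$ is integrable on $\{\varphi>0\}$. Then
\begin{equation}\label{eq:super}
\int u^p\,\cL\varphi\;w\,dx\le C\int_{\{\varphi>0\}}u^p\Big(r|\nabla^2\varphi|+|\nabla\varphi|+r^2\frac{|\nabla\varphi|^2}{\varphi}\Big)w\,dx .
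\end{equation}
\end{lemma}

\begin{proof}
We begin by correcting $w\nabla\varphi$ to a vector field orthogonal to $F$. Define a field $A$ of skew-symmetric matrices and a vector field $Y$ by
\[
Av=w^3\big(\langle F_0,v\rangle\nabla\varphi-\langle\nabla\varphi,v\rangle F_0\big)\quad(v\in\R^m),\qquad Y=AF .
\]
Then $\langle Y,F\rangle=0$. By \eqref{eq:L} we have $AF_0=w\nabla\varphi$, so that $Y=w\nabla\varphi+A\nabla f$. In $\Gamma_\kappa$,
\[
|A|\le2w^2|\nabla\varphi|,\qquad|\nabla A|\le Cw^2\big(|\nabla^2\varphi|+|\nabla\varphi|/r\big),
\]
and $w|\nabla f|\le Cr$ by \eqref{eq:flat}. Since $A$ is skew-symmetric, we have
\[
\dv(A\nabla f)=\sum_{i,j}\partial_iA_{ij}\,\partial_jf
\]
in the sense of distributions, as one sees by mollifying $f$. Consequently
\begin{equation}\label{eq:Y}
|Y-w\nabla\varphi|\le Cr\,w|\nabla\varphi|,\qquad|\dv Y-w\cL\varphi|\le Cw\big(r|\nabla^2\varphi|+|\nabla\varphi|\big).
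\end{equation}

Next we compare $f$ with its translates. Let $s>0$ be smaller than the minimum of $r$ on the support of $\varphi$, and set
\[
F^s(x)=F(x+se),\qquad\Theta(x)=N(x+se)-N(x),
\]
\[
v(x)=f(x+se)-f(x)+\varepsilon,\qquad\varepsilon>0 .
\]
On the support of $\varphi$ we have $v\ge\varepsilon$. Since $Be=0$, we have $\nabla v=F^s-F$. By \eqref{eq:cmc}, $\dv\Theta=0$ near the support of $\varphi$. By \eqref{eq:flat}, both $w|F|$ and $w|F^s|$ are equal to $1+O(r)$. Hence, if $R_1$ is small,
\begin{equation}\label{eq:mono}
\langle\Theta,\nabla v\rangle=\tfrac12\big(|F|+|F^s|\big)|\Theta|^2\ge\frac{|\Theta|^2}{2w}.
\end{equation}
The orthogonality of $Y$ and $F$ gives the exact identity
\[
\langle Y,\nabla v\rangle=\langle Y,F^s\rangle=|F^s|\langle Y,\Theta\rangle .
\]
Together with \eqref{eq:Y}, it yields
\begin{equation}\label{eq:key}
\big|\langle Y,\nabla v\rangle-\langle\Theta,\nabla\varphi\rangle\big|\le Cr|\nabla\varphi||\Theta| .
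\end{equation}

We now test $\dv\Theta=0$ with $\varphi v^{p-1}$ and use \eqref{eq:mono}:
\[
\int v^{p-1}\langle\Theta,\nabla\varphi\rangle\,dx\ge(1-p)\int\varphi\,v^{p-2}\frac{|\Theta|^2}{2w}\,dx .
\]
Integrating by parts, and then using \eqref{eq:key} and Young's inequality, we obtain
\begin{align*}
\frac1p\int v^p\dv Y\,dx&=-\int v^{p-1}\langle Y,\nabla v\rangle\,dx\\
&\le\int\Big(Cr\,v^{p-1}|\nabla\varphi||\Theta|-(1-p)\,\varphi\,v^{p-2}\frac{|\Theta|^2}{2w}\Big)dx\\
&\le C\int_{\{\varphi>0\}}v^p\,r^2\,\frac{|\nabla\varphi|^2}{\varphi}\,w\,dx .
\end{align*}
Neither $Y$ nor $C$ depends on $s$ or $\varepsilon$. We let $\varepsilon\to0$, divide by $s^p$, and let $s\to0$. The difference quotients are bounded and converge to $u$ almost everywhere, so \eqref{eq:super} follows from \eqref{eq:Y}.
\end{proof}

\subsection{Construction of the test function}

\begin{lemma}\label{l:Psi}
There exist $\kappa\in(0,1/2)$, $0<\beta<d-2+\gamma+\frac14$, and a smooth cylindrical function $\Psi$ on $\Gamma_\kappa$ with the following properties. It is homogeneous of degree $-\beta$ with respect to $x_*$, positive in the interior of $\Gamma_\kappa$, zero on the lateral boundary, and
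\[
\cL\Psi=0,\qquad|\nabla\Psi|\ge cr^{-\beta-1}.
\]
\end{lemma}

\begin{proof}
Let $S=\{(\rho,\tau)\in\R\times\R^k:\ \rho>0,\ \rho^2+|\tau|^2=1\}$, endowed with its surface measure multiplied by $\rho^{2n-2}$. Denote by $\cL_S$ the associated weighted Laplacian. In polar coordinates,
\[
\cL=\partial_r^2+\frac{d-1}{r}\,\partial_r+\frac1{r^2}\,\cL_S .
\]
Where $\Pi>0$ we have $\cL\Pi=(2n-2)\Pi/\rho^2\ge0$. Thus $g_0=\Pi|_S$ satisfies
\[
-\cL_Sg_0\le\Lambda g_0\quad\text{on }\{g_0>0\},\qquad\Lambda=\gamma(\gamma+d-2).
\]

For $0<\kappa<1/2$, the set $\omega_\kappa=\{g_0>\kappa\}$ is a smooth connected domain with compact closure in $S$. Let $\Lambda_\kappa$ be its first Dirichlet eigenvalue for $-\cL_S$. Using $(g_0-\kappa)_+$ in the Rayleigh quotient, we find
\[
\Lambda_\kappa\le\Lambda\,\frac{\int_Sg_0(g_0-\kappa)_+}{\int_S(g_0-\kappa)_+^2}\longrightarrow\Lambda\qquad\text{as }\kappa\to0 .
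\]
Hence, for small $\kappa$, the positive root $\beta$ of $\beta(\beta+2-d)=\Lambda_\kappa$ is smaller than $d-2+\gamma+\frac14$.

Let $g>0$ be the first eigenfunction and put $\Psi=r^{-\beta}g$. Then $\cL\Psi=0$. By the classical Hopf boundary lemma, $g^2+|\nabla_Sg|^2\ge c$ on $\overline{\omega_\kappa}$, which gives the gradient bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hopf}]
Let $\kappa,\beta,\Psi$ be as in Lemma~\ref{l:Psi}. Choose $p\in(0,1)$ and $q\in(1,2)$ so close to $1$ that
\begin{equation}\label{eq:alpha}
\alpha:=d-2-q\beta+p\big(\gamma+\tfrac12\big)>0 .
\end{equation}
Given $R_0<R_1$, choose $c_0>0$ so large that $V=\{\Psi>c_0\}$ is contained in $U_{R_0}$. We define
\[
\varphi_0=(\Psi-c_0)^q,\qquad W=(\Psi-c_0)^{q-2}|\nabla\Psi|^2\qquad\text{in }V,
\]
and extend both functions by zero. Since $q>1$ and $\nabla\Psi\neq0$, away from $x_*$ the function $W$ is locally integrable and $\varphi_0$ belongs to $C^1\cap W^{2,1}_{\rm loc}$. By homogeneity and Lemma~\ref{l:Psi},
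\[
\Psi\le Cr|\nabla\Psi|,\qquad r|\nabla^2\Psi|\le C|\nabla\Psi| .
\]
It follows that in $V$
\begin{equation}\label{eq:W}
\cL\varphi_0=q(q-1)W,\qquad|\nabla^2\varphi_0|+\frac{|\nabla\varphi_0|}{r}+\frac{|\nabla\varphi_0|^2}{\varphi_0}\le CW,
\end{equation}
with $C$ independent of $R_0$.

Let $\chi_\sigma=\chi(r/\sigma)$, where $0\le\chi\le1$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. We apply Lemma~\ref{l:super} to $\varphi=\chi_\sigma^2\varphi_0$. Every term containing a derivative of $\chi_\sigma$ is supported in $\Gamma_\kappa\cap\{\sigma\le r\le2\sigma\}$ and is bounded by $C\sigma^{-q\beta-2}$. Using \eqref{eq:W} for the remaining terms, we get
\[
\big(q(q-1)-CR_0\big)\int u^p\chi_\sigma^2\,W\,w\,dx\le C\sigma^{-q\beta-2}\int_{\Gamma_\kappa\cap\{\sigma<r<2\sigma\}}u^p\,w\,dx .
\]
By H\"older's inequality and \eqref{eq:decay}, the right-hand side is at most $C\sigma^\alpha$. We fix $R_0$ so small that $CR_0<q(q-1)$, and we let $\sigma\to0$. By \eqref{eq:alpha}, we conclude that $u=0$ almost everywhere in $V$.

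The points $(\xi,(T+|\xi|)e)$ with $\xi\neq0$ lie in the interior of $\Gamma_\kappa$, because $\kappa<1/2$. By homogeneity, they belong to the open set $V$ when $0<|\xi|<\lambda_0$, for some $\lambda_0>0$. For such $\xi$, the even convex function $s\mapsto f(\xi,se)$ is constant near $s=T+|\xi|$. It is therefore constant on $[0,T+|\xi|]$, and \eqref{eq:cyl} follows by symmetry.
\end{proof}

\section{Non-existence of convex isoperimetric sets}\label{s:proof}

It remains to extend the information in \eqref{eq:cyl} to the subspace $\{\xi=0\}$. This is done by a flux computation.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\G_B$ has a convex isoperimetric set $E$. By Lemmas~\ref{l:sym} and~\ref{l:pole}, we may assume that $E$ is symmetric and that $0\in\overline E\subset\{z\ge0\}$. Let $T$ be as in \eqref{eq:T}, and let $\lambda_0$ be given by Proposition~\ref{p:hopf}. Since $x_*\in D$ and $D$ is convex and symmetric, after decreasing $\lambda_0$ we have
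\[
\{|\xi|<\lambda_0,\ |t|<T+\lambda_0\}\subset D .
\]

Fix a nonnegative function $a\in C_c^\infty(\{|\xi|<\lambda_0\})$ with $a=1$ on $\{|\xi|\le\lambda_0/2\}$. Write $N=(N_\xi,N_t)$, where $N_t=\nabla_tf/|F|$. In the ball $\{|t|<T+\lambda_0/2\}\subset\R^k$ consider the vector field
\[
K(t)=\int a(\xi)\,N_t(\xi,t)\,d\xi .
\]
By symmetry, $K(t)=j(|t|)\,t/|t|$ for some bounded function $j\ge0$.

By \eqref{eq:cyl}, $N$ does not depend on $t$ when $\xi$ is in the support of $\nabla a$ and $|t|<T+\lambda_0/2$. Testing \eqref{eq:cmc} with products $a(\xi)b(t)$, we deduce that $\dv K$ is equal to the constant
\[
H=\int\big(ha+\langle N_\xi,\nabla a\rangle\big)\,d\xi .
\]
The divergence theorem on balls then gives $j(s)=Hs/k$ for almost every $s$.

On the other hand, \eqref{eq:cyl} shows that $N_t=0$ almost everywhere in the region $\{|t|-T<|\xi|<\lambda_0\}$. Hence
\[
j(s)\le C(s-T)_+^{2n}=O(s^2)\qquad\text{as }s\to0 .
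\]
This forces $H=0$, and so $j=0$. Since $\langle N_t,t\rangle=|t||N_t|$, we obtain $\nabla_tf=0$ almost everywhere in $\{|\xi|<\lambda_0/2,\ |t|<T+\lambda_0/2\}$. By continuity,
\[
f(0,t)=f(0,0)=0\qquad\text{for all }|t|<T+\lambda_0/2 .
\]
This contradicts the definition \eqref{eq:T} of $T$.
\end{proof}

\section{Non-isotropic and Riemannian metrics}\label{s:comp}

In this section the matrices are not assumed to be singular. Both remaining theorems follow from Theorem~\ref{t:main} and from the compactness of convex sets with bounded horizontal perimeter.

\begin{proposition}\label{p:comp}
Let $B_j\to B\neq0$ be skew-symmetric matrices, and let $E_j$ be convex sets with $|E_j|=1$ and $\limsup_jP_{B_j}(E_j)\le I(B)$. Then $\G_B$ has a convex isoperimetric set.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{s:per} for $E_j$, omitting the index. All constants are independent of $j$, for $j$ large.

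Let $L=\sup_D\ell$, so that $L|D|\ge1$. By concavity, the convex set $\{\ell>L/4\}$ contains a translate of $D/2$. From \eqref{eq:graphs} and the coarea formula we get
\begin{equation}\label{eq:LD}
C\ge P_{B_j}(E_j)\ge\int_0^L\cH^{m-1}(\partial\{\ell>s\})\,ds\ge cL\,\cH^{m-1}(\partial D).
\end{equation}
Thus $\cH^{m-1}(\partial D)\le C|D|$. The inradius of a convex set is at least its volume divided by its surface area. Hence $D$ contains a ball of some fixed radius $r_0>0$, and \eqref{eq:LD} then gives $L\le C$.

We next bound the diameter of $D$. For $\theta\in C_c^\infty(D)$, integration by parts gives
\[
\int_D\langle F,B_j\nabla\theta\rangle\,dx=\tfrac12\operatorname{tr}(B_j^{\mathsf T}B_j)\int_D\theta\,dx .
\]
So the integral of $|F|$ over any ball of radius $r_0/2$ contained in $D$ is at least $c$. By convexity, $D$ contains at least $c\operatorname{diam}D$ disjoint balls of this radius. Therefore $\operatorname{diam}D\le C$, by \eqref{eq:graphs}.

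After a left translation in $\G_{B_j}$, we may assume that $\{|x|<r_0\}\subset D$ and $f(0)=0$. By \eqref{eq:graphs}, the gradients of $f$ and $f^+$ are bounded in $L^1(\{|x|<r_0\})$. Hence the subgradients of the convex functions $f$ and $-f^+$ at the origin are bounded. Since $0<f^+(0)\le L$, the sets $E_j$ lie in a fixed bounded region.

By Blaschke's theorem, a subsequence converges in $L^1$ to a convex set $E$ with $|E|=1$. Passing to the limit in the definition of perimeter, we obtain $P_B(E)\le\liminf_jP_{B_j}(E_j)\le I(B)$.
\end{proof}

We recall that a bounded set of finite horizontal perimeter can be approximated, in volume and perimeter, by bounded sets with smooth boundary. This follows from the smooth approximation theorem and the coarea formula, see \cite{FSSC,GN}. Since isoperimetric sets are bounded,
\begin{equation}\label{eq:smooth}
I(B)=\inf\{P_B(E):\ E\text{ bounded with smooth boundary},\ |E|=1\}.
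\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:noniso}]
For $\lambda>0$, the map $(x,z)\mapsto(x,\lambda z)$ is a linear isomorphism from $\G_B$ to $\G_{\lambda B}$ that multiplies both volume and perimeter by $\lambda$. We may therefore assume $\|B\|=1$.

If the statement is false, there are matrices $B_j\to B$, with $\|B\|=1$ and $\det B=0$, such that each $\G_{B_j}$ has a convex isoperimetric set $E_j$ of volume one. By \eqref{eq:repr} and \eqref{eq:smooth}, we have $\limsup_jI(B_j)\le I(B)$. Proposition~\ref{p:comp} then provides a convex isoperimetric set in $\G_B$, against Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:riem}]
Suppose that there are convex Riemannian isoperimetric regions with volumes $\lambda_j^Q\to\infty$. Their images $E_j$ under $\delta_{1/\lambda_j}$ minimize, among sets of volume one, the functional
\[
\mathcal A_j(E)=\int_{\partial E}\Big(\big|\nu_x+\tfrac12\nu_zBx\big|^2+\lambda_j^{-2}\nu_z^2\Big)^{1/2}d\cH^m .
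\]
We have $\mathcal A_j\ge P_B$, and $\mathcal A_j(E)\to P_B(E)$ for every bounded smooth set $E$. By \eqref{eq:smooth}, $\limsup_jP_B(E_j)\le I(B)$. Proposition~\ref{p:comp}, applied with $B_j=B$, again contradicts Theorem~\ref{t:main}.
\end{proof}

\end{document}
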